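\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\MM}{{\mathcal M}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dP}{\xrightarrow{dP}}

\begin{document}
\title{Semilinear elliptic equations with mollified measure data
and non-convex absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $-Au+g(u)=\mu$, where $A$ is a Dirichlet
operator, $\mu$ is a bounded measure and $g$ is continuous and
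nondecreasing. For $A=\Delta$ and convex $g$, Brezis, Marcus and
Ponce proved that the solutions with mollified data converge to the
solution corresponding to the reduced measure $\mu^*$, and they asked
whether convexity is needed. We show that it is not: the convergence
holds for every $g$, every signed $\mu$ and every approximate
identity. We deduce this from a description, in terms of potentials,
of all approximations by positive smooth measures which lead to
$\mu^*$ for every $g$. The results also apply to the fractional
Laplacian and to divergence form operators with continuous
coefficients. For $A=-\phi(-\Delta)$ in dimension $d\ge3$ we determine
exactly the Bernstein functions $\phi$ for which the convergence holds.
\end{abstract}
\noindent{\small\bf Mathematics Subject Classification (2020): 35J61,
35R06, 60J45.}

\section{Introduction}

Let $D\subset\BR^d$ be a bounded open set, let $A$ be the generator of
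a regular symmetric Dirichlet form on $L^2(D)$, and let
$g:\BR\to\BR$ be a continuous nondecreasing function with $g(0)=0$.
We are concerned with the equation
\begin{equation}\label{eq1.1}
-Au+g(u)=\mu,
\end{equation}
where $\mu$ is a bounded signed Borel measure on $D$. The basic case is
\begin{equation}\label{eq1.2}
-\Delta u+g(u)=\mu\quad\mbox{in }D,\qquad u=0\quad\mbox{on }\partial D.
\end{equation}

A measure for which (\ref{eq1.1}) has a solution is called good.
B\'enilan and Brezis \cite{BB} discovered that a Dirac mass need not be
good. Brezis, Marcus and Ponce \cite{BMP} showed for (\ref{eq1.2}) that
below every $\mu\ge0$ there is a largest good measure $\mu^*$, the
reduced measure. For signed $\mu$ one reduces $\mu^+$ and $-\mu^-$
separately. This theory was carried over to Dirichlet operators in
\cite{K16}.

The simplest way to approximate (\ref{eq1.1}) is to take mollifiers
$\rho_n$ and solve
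\begin{equation}\label{eq1.3}
-Au_n+g(u_n)=\rho_n*\mu.
\end{equation}
One expects that
\begin{equation}\label{eq1.4}
u_n\to u^*\quad\mbox{in }L^1(D),\qquad\mbox{where}\quad
-Au^*+g(u^*)=\mu^*.
\end{equation}
In \cite[Section 4]{BMP} this is proved for $A=\Delta$ and convex $g$
vanishing on $(-\infty,0]$, and the case of non-convex $g$ is left as
an open problem. The best result known to us is due to Klimsiak
\cite{K23}, who proved (\ref{eq1.4}) for $A=\Delta$ and asymptotically
convex $g$, together with a version for $g$ changing sign. The purpose
of this paper is to solve the problem in full. We prove
(\ref{eq1.4}) with no further assumption on $g$ or $\mu$, and for an
arbitrary approximate identity $\{\rho_n\}$ (Theorem \ref{th5.2}).

Convexity enters \cite{BMP} through Jensen's inequality
$g(\rho_n*u)\le\rho_n*g(u)$. A general $g$ may alternate long plateaus
with very steep parts, so it need not be comparable to any convex
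function. Moreover, we cannot afford to lose a constant factor in the
argument of $g$. For instance, if $d=2$ and $g(t)=e^t-1$, then
$c\delta_x$ is good for (\ref{eq1.2}) exactly when $c\le4\pi$ (see
\cite{V}).

Our notion of convergence follows an idea from Klimsiak's paper \cite{K17} on the
singular equation $-Au=u^{-\gamma}\cdot\mu$. There stability is derived
from a convergence of measures which does not involve the nonlinearity
and can be expressed through potentials alone. Mollifications of a
smooth measure are shown to converge in this sense by restricting the
measure to sets on which its potential behaves well, commuting the
mollifier with the Green operator $R$, and estimating the remainder in
total variation. The convergence of \cite{K17} is defined for smooth
limits, whereas the difficulty in (\ref{eq1.4}) comes from good
measures concentrated on polar sets. We therefore need a new notion of
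convergence. Our proof also restricts the measure to suitable sets.

The sets are constructed in Section \ref{sec3}. We prove (Theorem
\ref{th3.2}) that every positive good measure can be approximated from
below, in total variation, by positive measures $\nu$ with
$g(R\nu)\in L^1(D)$. Results of this type go back to Baras and Pierre
\cite{BP} for powers; see \cite{K16,M} for other nonlinearities under
additional assumptions.

In Section \ref{sec4} we introduce convergence with dominated
potentials, written $\mu_n\dP\mu$. Roughly speaking, it means that for
each $0\le\nu\le\mu$ one can subtract from $\mu_n$ a measure $\beta_n$
of mass about $\|\mu-\nu\|$ so that
\[
\int_D(R\mu_n-R\beta_n-s)^+\,dx\le C\int_D(R\nu-s)^+\,dx
\]
for all large $s$. Theorem \ref{th4.4} states that for positive smooth
$\mu_n$ converging narrowly to $\mu$ the following are equivalent: the
solutions converge to $u^*$ for every $g$; they do so for every convex
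$g$; $\mu_n\dP\mu$. Thus convexity can be removed from any such
approximation scheme. General sequences of data were studied by Marcus
and Ponce \cite{MP}, who showed that the limit equation depends on the
sequence and related stability to equidiffusity. Our condition also
covers limits that are not diffuse.

In Section \ref{sec5} we check that $\rho_n*\mu\dP\mu$ for $\mu\ge0$
and obtain (\ref{eq1.4}). Our hypotheses concern only the Green
function. They hold for the Laplacian on every bounded open set, for
$\Delta^{\alpha/2}$ with $\alpha<d$, and, if $d\ge3$, for divergence
form operators with continuous coefficients.

Some hypothesis on $A$ is necessary, even if $A$ commutes with
translations. In Section \ref{sec6} we take $d\ge3$ and
$A=-\phi(-\Delta)$ with an unbounded Bernstein function $\phi$. We show
(Theorem \ref{th6.1}) that (\ref{eq1.4}) holds for all $g$ and $\mu$ if
and only if
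\begin{equation}\label{eq1.5}
\liminf_{\lambda\to\infty}\frac{\phi(M\lambda)}{\phi(\lambda)}>1
\quad\mbox{for some }M>1.
\end{equation}
In particular, (\ref{eq1.4}) fails in general for $A=-\log(1-\Delta)$.

\section{Preliminaries}\label{sec2}

We write $|B|$ for the Lebesgue measure of $B$, and $B(x,r)$ for an
open ball. The space of bounded signed Borel measures on $D$, with the
total variation norm $\|\cdot\|$, is denoted by $\MM_b$. Integrable
functions are identified with measures, and
$(f,\sigma)=\int_Df\,d\sigma$. Functions and measures on $D$ are
extended by zero to $\BR^d$. We let $\MM_b^+$ be the positive cone of
$\MM_b$, and $\MM_c^+$ the set of its elements with compact support in
$D$.

Narrow convergence is convergence against bounded continuous functions
on $D$. A bounded sequence $\{\sigma_n\}\subset\MM_b$ is tight if
$\inf_F\sup_n|\sigma_n|(D\setminus F)=0$, where $F$ runs over compact
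subsets of $D$. By Prokhorov's theorem, a tight sequence has a narrowly
convergent subsequence, and a narrowly convergent sequence in $\MM_b^+$
is tight.

Let $(\EE,D[\EE])$ be the Dirichlet form of $A$, and let $X$ be an
associated Hunt process with life time $\zeta$ (see \cite{FOT}). Put
\[
R_\alpha f(x)=E_x\int_0^\zeta e^{-\alpha t}f(X_t)\,dt,\qquad R=R_0.
\]
Note that $R1>0$ on $D$. We assume that there is a symmetric Borel
function $G\ge0$ such that $Rf(x)=\int_DG(x,y)f(y)\,dy$ for all
$x\in D$ and Borel $f\ge0$. We set $G(x,y)=0$ for $x\notin D$, and
$R\sigma(x)=\int_DG(x,y)\,\sigma(dy)$ for $\sigma\in\MM_b$.

In the hypotheses below $F$ is an arbitrary compact subset of $D$,
$\varepsilon>0$ is arbitrary, and $x$ ranges over
$\BR^d\setminus\{y\}$.
\begin{enumerate}
\item[(G1)] $G$ is finite and continuous off the diagonal of
$D\times D$. There is a continuous nonincreasing
$k:(0,\infty)\to(0,\infty)$, constant on $[1,\infty)$, such that
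$K(x)=k(|x|)$ is locally integrable and $G(x,y)\le K(x-y)$.
\item[(G2)] There are constants $c$ and $c_F$ such that
\begin{equation}\label{eq2.1}
\int_{B(0,r)}K\,dx\le c\,r^dk(r),\quad 0<r\le1,
\end{equation}
and $K(x-y)\le c_F(G(x,y)+1)$ for $y\in F$.
\item[(G3)] There are $\delta\in(0,1)$ and $C$, depending on $F$ and
$\varepsilon$, such that
\[
G(x',y)\le(1+\varepsilon)G(x,y)+C\quad\mbox{if }y\in F,\
|x'-x|\le\delta|x-y|.
\]
\item[(G4)] There are $0<\delta<\dist(F,D^c)$ and $C$, depending on $F$
and $\varepsilon$, such that
\[
G(x+z,y+z)\le(1+\varepsilon)G(x,y)+C\quad\mbox{if }y\in F,\
|z|\le\delta.
\]
\end{enumerate}
We put $K(0)=k(0+)$ and $G(y,y)=\liminf_{x\to y,\,x\ne y}G(x,y)$. The
inequalities in (G1) and (G2) then hold for $x=y$ as well. By Fatou's
lemma, $R\nu$ is lower semicontinuous on $\BR^d$ for $\nu\in\MM_b^+$.
Because of the additive constants, it is enough to check the pointwise
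inequalities in (G2)--(G4) for small $|x-y|$.

\begin{example}\label{ex2.1}
(i) Let $A=\Delta^{\alpha/2}$ with zero exterior condition, where
$\alpha\in(0,2]$ and $\alpha<d$. Let $Y$ be the stable process on
$\BR^d$, $\tau_D$ its exit time from $D$, and
$K_0(x)=k_0(|x|)=c_{d,\alpha}|x|^{\alpha-d}$. By Hunt's formula (see
\cite[Chapter VI]{BG}),
\[
G(x,y)=K_0(x-y)-E_xK_0(Y_{\tau_D}-y),
\]
and the last term is symmetric in $x,y$. It is continuous in $y\in D$
uniformly in $x$, and hence jointly continuous. Moreover,
\begin{equation}\label{eq2.2}
0\le K_0(x-y)-G(x,y)\le k_0(\dist(y,D^c)),\quad y\in D,\ x\ne y.
\end{equation}
So (G1)--(G4) hold with $k(r)=k_0(r\wedge1)$.

(ii) Let $A=\Delta$. If $d=2$, comparison with the Green functions of
discs centred at $y$ gives (G1)--(G4) with
$k(r)=\frac1{2\pi}\log\frac{2+\operatorname{diam}D}{r\wedge1}$. If
$d=1$, then $G$ is bounded and we take $k$ constant. Together with (i),
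this covers the Laplacian in all dimensions.

(iii) Let $d\ge3$ and $A=\operatorname{div}(a\nabla)$, where $a$ is
symmetric, bounded, measurable and uniformly elliptic. By \cite{GW},
(G1) and (G2) hold with $k(r)=c(r\wedge1)^{2-d}$. The De Giorgi--Nash
estimate for $G(\cdot,y)$ in $B(x,|x-y|/2)$ gives (G3).

Suppose in addition that $a$ is continuous on $D$, and let $\Gamma_y$
be the fundamental solution of $-\operatorname{div}(a(y)\nabla)$. For
$y_i\to y\in D$ and $r_i\to0$ put $w_i(z)=r_i^{d-2}G(y_i+r_iz,y_i)$.
Then $0\le w_i\le c|z|^{2-d}$ and
$-\operatorname{div}(a(y_i+r_iz)\nabla w_i)=\delta_0$. The $w_i$ are
locally equicontinuous off $0$, and by Caccioppoli's inequality on
dyadic annuli their gradients are bounded in $L^1_{loc}(\BR^d)$. Every
limit point therefore solves
$-\operatorname{div}(a(y)\nabla w)=\delta_0$ and vanishes at infinity,
so it equals $\Gamma_y$. Thus $G(x,y)/\Gamma_y(x-y)\to1$ as $x\to y$,
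locally uniformly in $y$. This implies (G4).
\end{example}

We shall often use the following elementary fact. If $0<b<a$ and
$C\ge0$, then there is $C'$ such that
\begin{equation}\label{eq2.3}
bt+C\le\max\{at-C,\,C'\},\quad t\ge0.
\end{equation}

In the rest of this section we assume only (G1). The statements are
essentially known (see \cite{BMP,BS,K16,MP}), and we include short
proofs adapted to our setting.

\begin{lemma}\label{lm2.2}
The function $R1$ is bounded. If $\{\sigma_n\}\subset\MM_b$ is tight
and $\sigma_n\to\sigma$ narrowly, then $R\sigma_n\to R\sigma$ in
$L^1(D)$.
\end{lemma}
\begin{proof}
By (G1), the family $\{G(\cdot,y):y\in D\}$ is uniformly integrable. By
Vitali's theorem, $y\mapsto G(\cdot,y)$ is a bounded continuous map
into $L^1(D)$. Hence $\{Rf:|f|\le1\}$ is uniformly bounded and
equicontinuous on compact sets. Tightness and the Arzel\`a--Ascoli
theorem now give
$\|R\sigma_n-R\sigma\|_{L^1}=\sup_{|f|\le1}(Rf,\sigma_n-\sigma)\to0$.
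\end{proof}

\begin{lemma}\label{lm2.3}
Let $\sigma\in\MM_b$, $h\in L^1(D)$ and $w=R\sigma-Rh$. Then
$\int_{\{w>0\}}h\,dx\le\|\sigma^+\|$. If $\sigma\le0$ and $h\ge0$ on
$\{w>0\}$, then $w\le0$ a.e.
\end{lemma}
\begin{proof}
Let $\eta=1$ or $\eta=R1$, and let $f=\eta\mathbf 1_{\{w>0\}}$. Then
$0\le\alpha R_\alpha f\le\alpha R_\alpha\eta\le\eta$. By symmetry and
the resolvent equation,
$(f-\alpha R_\alpha f,w)=(R_\alpha f,\sigma)-(f,R_\alpha h)$. Therefore
\[
\alpha(\eta-\alpha R_\alpha\eta,w^+)+(f,\alpha R_\alpha h)
\le(\eta,\sigma^+).
\]
As $\alpha\to\infty$, $\alpha R_\alpha h\to h$ in $L^1(D)$. For
$\eta=1$ the first term is nonnegative, which gives the first
assertion. For $\eta=R1$ it equals $(\alpha R_\alpha1,w^+)$ and tends
to $\|w^+\|_{L^1}$, which gives the second.
\end{proof}

\begin{definition}
A function $u\in L^1(D)$ is a solution of (\ref{eq1.1}) if
$g(u)\in L^1(D)$ and $u+Rg(u)=R\mu$ a.e. If a solution exists, we call
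$\mu$ good and write $u=S(\mu)$.
\end{definition}

For $A=\Delta$ and smooth $D$ this is the notion of weak solution used
in \cite{BMP}. We denote by $\MM_{0,b}$ the set of smooth (or diffuse)
measures in $\MM_b$, that is, those which do not charge sets of zero
capacity. It contains $L^1(D)$.

\begin{proposition}\label{pr2.4}
\begin{enumerate}
\item[\rm(i)] If $u_1,u_2$ are solutions with data $\mu_1,\mu_2$, then
\[
\|g(u_1)-g(u_2)\|_{L^1}\le\|\mu_1-\mu_2\|.
\]
If $\mu_1\le\mu_2$, then $u_1\le u_2$. In particular, solutions are
unique.
\item[\rm(ii)] The set of good measures is closed in $\MM_b$.
\item[\rm(iii)] If $g(R\mu^+),\,g(-R\mu^-)\in L^1(D)$, then $\mu$ is
good.
\item[\rm(iv)] Every $\mu\in\MM_{0,b}$ is good, and
$-R\mu^-\le S(\mu)\le R\mu^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), apply Lemma \ref{lm2.3} to $u_1-u_2$ and $u_2-u_1$. If good
measures $\mu_n$ converge in norm, then by (i) the functions
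$g(S(\mu_n))$, and hence also $S(\mu_n)$, converge in $L^1(D)$. This
gives (ii).

For (iii), put $\bar v=(-R\mu^-)\vee(v\wedge R\mu^+)$. The functions
$g(\bar v)$, $v\in L^1(D)$, have a common integrable bound. So the map
$v\mapsto R\mu-Rg(\bar v)$ is continuous on $L^1(D)$, and by Lemma
\ref{lm2.2} its range is relatively compact. By Schauder's theorem it
has a fixed point $u$. Lemma \ref{lm2.3} with $\sigma=-\mu^-$ and
$h=g(\bar u)$ shows that $u\le R\mu^+$. Similarly $u\ge-R\mu^-$. Thus
$\bar u=u$, and $u$ is a solution.

If $\mu\in\MM_{0,b}$, there are compact sets $F_j$ such that
$R(\mathbf 1_{F_j}|\mu|)\in L^\infty(D)$ and
$|\mu|(D\setminus F_j)\to0$ (see \cite[Section 2.2]{FOT}). So $\mu$ is
good by (ii) and (iii). By (i), $S(\mu)\le S(\mu^+)\le R\mu^+$, and the
lower bound is obtained in the same way.
\end{proof}

\begin{lemma}\label{lm2.5}
Let $\{\mu_n\}\subset\MM_{0,b}$ be tight, $\mu_n\to\mu$ narrowly and
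$u_n=S(\mu_n)$. Every subsequence has a further subsequence along which
\[
u_n\to u\ \mbox{ in $L^1(D)$ and a.e.},\qquad
g(u_n)\to g(u)+\tau\ \mbox{ narrowly},
\]
where $\tau\in\MM_b$ and $u=S(\mu-\tau)$. If $\mu_n\ge0$, then
$\tau\ge0$ and
\begin{equation}\label{eq2.4}
\|\tau\|=\lim_n\int_Dg(u_n)\,dx-\int_Dg(u)\,dx.
\end{equation}
\end{lemma}
\begin{proof}
Let $F\subset D$ be compact and $\tilde u_n=S(\mathbf 1_F\mu_n)$. By
Proposition \ref{pr2.4}(iv) and (G1), the functions $g(\tilde u_n)$ are
uniformly bounded outside any neighbourhood of $F$. Also
$\|g(u_n)-g(\tilde u_n)\|_{L^1}\le|\mu_n|(D\setminus F)$ and
$\|g(u_n)\|_{L^1}\le\|\mu_n\|$. Hence $\{g(u_n)\}$ is tight. Along a
subsequence it converges narrowly to some $\gamma$, and by Lemma
\ref{lm2.2}, $u_n\to u:=R\mu-R\gamma$ in $L^1(D)$. We may assume that
$u_n\to u$ a.e. By Fatou's lemma $g(u)\in L^1(D)$, and we put
$\tau=\gamma-g(u)$. If $\mu_n\ge0$, then $g(u_n)\ge0$, and Fatou's
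lemma gives $\tau\ge0$. Testing with the function $1$ yields
(\ref{eq2.4}).
\end{proof}

We call $\tau$ the defect of the subsequence. In the terminology of
\cite{MP}, $\mu-\tau$ is its reduced limit.

\section{Good measures and reduced measures}\label{sec3}

In this section and the next we assume (G1)--(G3).

\begin{lemma}\label{lm3.1}
There is $c$ such that for all $r>0$ and $z\in\BR^d$,
\[
\int_{B(0,r)}K\,dx\le cr^dk(r),\qquad k(r)\le ck(2r),\qquad
\int_{B(z,r)}K\,dx\le cr^dK(z).
\]
\end{lemma}
\begin{proof}
The first bound follows from (\ref{eq2.1}), since $k$ is constant on
$[1,\infty)$. The second follows from the first and from
$|B(0,r)|k(r)\le\int_{B(0,2r)}K\,dx$. If $r\le|z|/2$, the third follows
from the second. Otherwise $B(z,r)\subset B(0,3r)$ and $k(3r)\le K(z)$,
so it follows from the first.
\end{proof}

\begin{definition}
A measure $\nu\in\MM_c^+$ is admissible if $g(\kappa R\nu)\in L^1(D)$
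for some $\kappa>1$.
\end{definition}

Admissible measures are good by Proposition \ref{pr2.4}(iii), and apositive measure below an admissible one is admissible.

\begin{theorem}\label{th3.2}
If $\mu\in\MM_b$ is good, then
\[
\inf\{\|\mu^+-\nu\|:\nu\mbox{ admissible},\ \nu\le\mu^+\}=0.
\]
\end{theorem}
\begin{proof}
Let $u=S(\mu)$, let $\lambda_0$ be the part of $\mu^+$ singular with
respect to Lebesgue measure, and let $\beta=\mu^-+g(u^+)$. Fix
$\varepsilon\in(0,1)$. Choose a compact $F_0\subset D$ with $|F_0|=0$
and $\lambda_0(D\setminus F_0)\le\varepsilon$, and put
$\lambda=\mathbf 1_{F_0}\lambda_0$. Then $\beta\perp\lambda$ and
\begin{equation}\label{eq3.1}
u\ge R\lambda-R\beta\quad\mbox{a.e. on }\BR^d.
\end{equation}
Let $\delta$ be given by (G3) for $F_0$ and $\varepsilon$, and put
$\theta=\delta/20$. Let $\eta>0$ be a constant, specified below, which
depends only on $k,d,c_{F_0},\theta,\varepsilon$.

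By the Besicovitch differentiation theorem (see
\cite[Chapter 2]{Mat}), $\beta(B(y,r))/\lambda(B(y,r))\to0$ as $r\to0$
for $\lambda$-a.e. $y$. So there are a compact $F\subset F_0$ and
$r_0>0$ such that $\lambda(F_0\setminus F)\le\varepsilon$ and
\begin{equation}\label{eq3.2}
\beta(B(y,r))\le\eta\lambda(B(y,r)),\quad y\in F,\ r\le r_0.
\end{equation}
Put $\nu_0=\mathbf 1_F\lambda$ and
$a=(1-\varepsilon)/(1+\varepsilon)$. We claim that for some constant
$C$,
\begin{equation}\label{eq3.3}
g\big((aR\nu_0-C)^+\big)\in L^1(D).
\end{equation}
We may assume that $F\ne\emptyset$.

Let $x\in D\setminus F$ and $t=\dist(x,F)$, and choose $y\in F$ with
$|x-y|=t$. Set
\[
B=B(x,\theta t),\qquad q(z)=k(t\vee|z-y|).
\]
Below, the constants $C_i$ do not depend on $x$. There is $c_1$,
depending only on $k$ and $d$, such that for all $z\in\BR^d$,
\begin{equation}\label{eq3.4}
\frac1{|B|}\int_BK(x'-z)\,dx'\le c_1\theta^{-d}q(z),\qquad
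q(z)\le c_1\inf_{x'\in B}K(x'-z).
\end{equation}
Indeed, if $|z-y|\ge3t$, then $|x'-z|\ge|z-y|/2$ for $x'\in B$. If
$|z-y|<3t$, then $B\subset B(z,5t)$ and $k(5t)\le q(z)$. In both cases
Lemma \ref{lm3.1} gives the first inequality. The second follows from
the same lemma, since $|x'-z|\le3(t\vee|z-y|)$ for $x'\in B$.

For $s\ge k(r_0)$ the set $\{q>s\}$ is either empty or an open ball
with centre $y$ and radius at most $r_0$. Integrating (\ref{eq3.2})
over the levels $s$, we get
\[
\int q\,d\beta\le\eta\int q\,d\lambda+k(r_0)\|\beta\|.
\]
Combining this with (G1), (\ref{eq3.4}) and (G2) gives
\[
\frac1{|B|}\int_BR\beta\,dx'
\le c_1^2c_{F_0}\theta^{-d}\eta\,\inf_BR\lambda+C_1.
\]
We choose $\eta$ so that $c_1^2c_{F_0}\theta^{-d}\eta=\varepsilon/2$.
By Chebyshev's inequality, $R\beta\le\varepsilon R\lambda+2C_1$ on at
least half of $B$. By (\ref{eq3.1}), there is therefore a set
$B'\subset B$ with $|B'|\ge|B|/2$ such that
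\begin{equation}\label{eq3.5}
u\ge(1-\varepsilon)R\nu_0-2C_1\quad\mbox{on }B'.
\end{equation}

Let $5B=B(x,\delta t/4)$. If $x_1,x_2\in5B$ and $z\in F$, then
$|x_1-x_2|\le\delta t/2\le\delta|x_1-z|$. By (G3),
$R\nu_0(x_2)\le(1+\varepsilon)R\nu_0(x_1)+C_2$. Together with
(\ref{eq3.5}), this shows that
\[
u(x_1)\ge aR\nu_0(x_2)-C_3,\quad x_1\in B',\ x_2\in5B.
\]
Since $g$ is nondecreasing,
\begin{equation}\label{eq3.6}
\int_{5B}g\big((aR\nu_0-C_3)^+\big)\,dx'
\le2\cdot5^d\int_Bg(u^+)\,dx'.
\end{equation}
The balls $B$, $x\in D\setminus F$, have bounded radii. By Vitali's
covering lemma there is a countable disjoint subfamily $\{B_i\}$ such
that the balls $5B_i$ cover $D\setminus F$. We sum (\ref{eq3.6}) over
this subfamily. Since $|F|=0$ and $g(u^+)\in L^1(D)$, we obtain
(\ref{eq3.3}).

Finally, choose a bounded function $h\ge0$ with compact support in $D$
such that $h\le\mu^+-\lambda_0$ and
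$\|\mu^+-\lambda_0-h\|\le\varepsilon$. Put $\nu=a^3\nu_0+h$. Since $Rh$
is bounded, (\ref{eq2.3}) gives
$a^{-1}R\nu\le\max\{aR\nu_0-C_3,\,C_4\}$. By (\ref{eq3.3}), $\nu$ is
admissible. Moreover, $\nu\le\mu^+$ and
$\|\mu^+-\nu\|\le3\varepsilon+(1-a^3)\|\mu\|$, which tends to zero with
$\varepsilon$.
\end{proof}

The basic properties of good measures, proved in \cite{BMP,K16} by
other means, follow easily.

\begin{corollary}\label{cor3.3}
\begin{enumerate}
\item[\rm(i)] If $\mu$ is good and $0\le\lambda\le\mu^+$, then
$\lambda$ is good.
\item[\rm(ii)] For $\mu\in\MM_b^+$ there is a largest good measure
$\mu^*\le\mu$, and $\mu^*\ge0$.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\nu_j$ are admissible and $\nu_j\to\mu^+$ in norm, then
$\lambda\wedge\nu_j$ are admissible and converge to $\lambda$. This
proves (i).

Next, let $\mu_1,\mu_2\ge0$ be good. For some Borel set $H$ we have
$\mu_1\vee\mu_2=\mathbf 1_H\mu_1+\mathbf 1_{D\setminus H}\mu_2$. By
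Theorem \ref{th3.2} and inner regularity, this measure is a norm limit
of sums $\nu_1+\nu_2$ of admissible measures with disjoint supports.
For such a sum $\min\{R\nu_1,R\nu_2\}$ is bounded, so
$g(R\nu_1+R\nu_2)\in L^1(D)$ by (\ref{eq2.3}). Hence $\mu_1\vee\mu_2$
is good.

Thus the good measures between $0$ and $\mu$ form a norm closed set
which is stable under maxima. Such a set contains an element $\mu^*$ of
maximal mass, and this is its largest element. If $\lambda\le\mu$ is
any good measure, then $\lambda\le\lambda^+\le\mu^*$ by (i).
\end{proof}

A measure $\mu$ is good for $g$ if and only if $-\mu$ is good for
$\check g(t)=-g(-t)$. So for $\mu\le0$ there is a smallest good measure
$\mu^*\ge\mu$, and $\mu^*\le0$. As in \cite[Section 7]{BMP}, for
general $\mu\in\MM_b$ we put
\[
\mu^*=(\mu^+)^*+(-\mu^-)^*.
\]
This measure is good, by Theorem \ref{th3.2} for $g$ and $\check g$ and
Proposition \ref{pr2.4}(ii),(iii). By Corollary \ref{cor3.3}(i),
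$\mu^*=\mu$ whenever $\mu$ is good.

\section{Stability: A necessary and sufficient condition}\label{sec4}

For $\sigma\in\MM_b$ and $s>0$ we put
\[
T_\sigma(s)=\int_D(R\sigma-s)^+\,dx.
\]

\begin{definition}
Let $\mu_n,\mu\in\MM_b^+$. We write $\mu_n\dP\mu$ if $\mu_n\to\mu$
narrowly and the following condition holds. For every
$\nu\in\MM_c^+$ with $\nu\le\mu$ and every $\varepsilon>0$ there is
$C\ge1$ such that for all large $n$ one can find $\beta_n\in\MM_b^+$
with
\begin{equation}\label{eq4.1}
\|\beta_n\|\le\|\mu-\nu\|+\varepsilon,\qquad
T_{\mu_n-\beta_n}(s)\le C\,T_\nu(s)\quad\mbox{for all }s\ge C.
\end{equation}
\end{definition}

\begin{remark}
If $\mu$ is smooth, it is a norm limit of measures $\nu\le\mu$ with
bounded potentials, and for these $T_\nu(s)=0$ for large $s$. The
condition then says that for each $\varepsilon>0$ there is $C$ such
that $R\mu_n\le C+R\beta_n$ for large $n$, with
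$\|\beta_n\|\le\varepsilon$. For general $\mu$ it allows $R\mu_n$ to be
as singular as the potentials of the parts of $\mu$.
\end{remark}

The next lemma is what replaces convexity. By Lemma \ref{lm3.1},
$K*\nu$ is a Muckenhoupt $A_1$ weight, and the lemma is a form of the
reverse Chebyshev inequality from the theory of weights (cf.
\cite{CF}). It is essential for us that the same level $s$ appears on
both sides.

\begin{lemma}\label{lm4.2}
For every $\nu\in\MM_c^+$ there is $C_\nu$ such that
\[
T_\nu(s)\le C_\nu\,s\,|\{R\nu>s\}|,\quad s\ge1.
\]
\end{lemma}
\begin{proof}
The set $O=\{R\nu>s\}$ is open and bounded. Apply Vitali's covering
lemma to the balls $B(x,\dist(x,O^c))$, $x\in O$. We obtain disjoint
balls $B_i=B(x_i,r_i)\subset O$ such that the balls $B(x_i,5r_i)$ cover
$O$, and points $z_i\notin O$ with $|z_i-x_i|=r_i$. Let $F$ be the
support of $\nu$. By (G1), Lemma \ref{lm3.1} and (G2),
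\[
\int_{B(x_i,5r_i)}R\nu\,dx\le\int_{B(z_i,6r_i)}K*\nu\,dx
\le c'|B_i|\,K*\nu(z_i)\le c'c_F|B_i|\,(s+\|\nu\|).
\]
Summing over $i$ proves the lemma.
\end{proof}

\begin{lemma}\label{lm4.3}
In the situation of Lemma \ref{lm2.5}, let $\mu_n\ge0$. Then
$\tau\ge\mu-\mu^*$, and equality holds if and only if $u=S(\mu^*)$.
\end{lemma}
\begin{proof}
The measure $\mu-\tau$ is good and $\mu-\tau\le\mu$. Hence
$\sigma=\mu^*-(\mu-\tau)\ge0$. If $\sigma=0$, then $u=S(\mu^*)$.
Conversely, if $u=S(\mu^*)$, then $R\sigma=0$ a.e. Thus
$(R1,\sigma)=0$, and so $\sigma=0$.
\end{proof}

\begin{theorem}\label{th4.4}
Assume {\rm(G1)--(G3)}. Let $\mu_n\in\MM_{0,b}$ be positive and
converge narrowly to $\mu\in\MM_b^+$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $S(\mu_n)\to S(\mu^*)$ in $L^1(D)$ for every continuous
nondecreasing $g$ with $g(0)=0$.
\item[\rm(b)] $S(\mu_n)\to S(\mu^*)$ in $L^1(D)$ for every convex $g$
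vanishing on $(-\infty,0]$.
\item[\rm(c)] $\mu_n\dP\mu$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (a) implies (b). Write $u_n=S(\mu_n)$.

\smallskip
(c)$\Rightarrow$(a). Consider a subsequence as in Lemma \ref{lm2.5},
with limit $u$ and defect $\tau$. By Lemma \ref{lm4.3}, it suffices to
show that $\|\tau\|\le\|\mu-\mu^*\|$.

Let $\varepsilon>0$. By Theorem \ref{th3.2} there are
$\nu\in\MM_c^+$ and $\kappa>1$ such that
\[
\nu\le\mu^*,\qquad\|\mu^*-\nu\|\le\varepsilon,\qquad
g(\kappa R\nu)\in L^1(D).
\]
Take $C$ and $\beta_n$ as in (\ref{eq4.1}), and put
$v_n=R\mu_n-R\beta_n$. By Chebyshev's inequality and Lemma
\ref{lm4.2}, for $s\ge C$ we have
\[
|\{v_n>\kappa s\}|\le\frac{T_{\mu_n-\beta_n}(s)}{(\kappa-1)s}
\le C'|\{R\nu>s\}|,\qquad C'=\frac{CC_\nu}{\kappa-1}.
\]
Therefore, for $M\ge\kappa C$,
\begin{align}\label{eq4.2}
\int_D(g(v_n)-g(M))^+\,dx&=\int_M^\infty|\{v_n>t\}|\,dg(t)\nonumber\\
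&\le C'\int_D(g(\kappa R\nu)-g(M))^+\,dx=:\omega(M).
\end{align}
By dominated convergence, $\omega(M)\to0$ as $M\to\infty$.

Since $u_n-v_n=R\beta_n-Rg(u_n)$, Lemma \ref{lm2.3} gives
$\int_{\{u_n>v_n\}}g(u_n)\,dx\le\|\beta_n\|$. On $\{u_n\le v_n\}$ we
have $g(u_n)\le g(u_n)\wedge g(M)+(g(v_n)-g(M))^+$. As $g(u_n)\ge0$, it
follows from (\ref{eq4.2}) that
\[
\int_Dg(u_n)\,dx\le\|\beta_n\|+\int_Dg(u_n)\wedge g(M)\,dx+\omega(M).
\]
Let $n\to\infty$ and then $M\to\infty$. By (\ref{eq2.4}) and
(\ref{eq4.1}),
\[
\|\tau\|\le\|\mu-\nu\|+\varepsilon\le\|\mu-\mu^*\|+2\varepsilon.
\]
This proves (a).

\smallskip
(b)$\Rightarrow$(c). Suppose that the condition in the definition of
$\dP$ fails for some $\nu$ and $\varepsilon$. We shall construct a
convex $g$ for which (b) fails.

By tightness, there are a compact $F\subset D$ and $\theta\in(0,1)$
such that $\|\mu_n-\theta\mathbf 1_F\mu_n\|\le\varepsilon/2$ for all
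$n$. Let $F'\subset D$ be a compact neighbourhood of $F$. Let $\CC$ be
the set of positive measures on $F'$ with mass at most
$\|\mu-\nu\|+\varepsilon/2$. This set is convex, and it is compact and
metrizable in the narrow topology. For $\gamma\in\CC$ put
\[
\sigma_{n,\gamma}=\theta(\mathbf 1_F\mu_n-\gamma).
\]
Then $\mu_n-\sigma_{n,\gamma}$ is positive, with mass at most
$\|\mu-\nu\|+\varepsilon$. Our supposition, applied with $C=4^j$, gives
$n_1<n_2<\dots$ such that for each $j$ and each $\gamma\in\CC$,
\[
\Phi_{j,s}(\gamma):=T_{\sigma_{n_j,\gamma}}(s)-4^jT_\nu(s)>0
\quad\mbox{for some }s\ge4^j.
\]

Fix $j$. The functions $\Phi_{j,s}$ are convex on $\CC$, and they are
continuous by Lemma \ref{lm2.2}. By compactness there are
$s_1,\dots,s_N\ge4^j$ with $\max_i\Phi_{j,s_i}>0$ on $\CC$. The set
\[
\{z\in\BR^N:\mbox{there is $\gamma\in\CC$ with }
z_i\ge\Phi_{j,s_i}(\gamma)\mbox{ for all }i\}
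\]
is closed and convex, and it does not contain $0$. Separating it
strictly from $0$, we find $c_1,\dots,c_N\ge0$ such that
$\sum_ic_i\Phi_{j,s_i}>0$ on $\CC$. In other words,
$g_j(t)=\sum_ic_i(t-s_i)^+$ satisfies
\[
\min_{\gamma\in\CC}\int_Dg_j(R\sigma_{n_j,\gamma})\,dx
>4^j\int_Dg_j(R\nu)\,dx.
\]
After multiplying $g_j$ by a positive constant, we have
\begin{equation}\label{eq4.3}
\min_{\gamma\in\CC}\int_Dg_j(R\sigma_{n_j,\gamma})\,dx=2^j,\qquad
\int_Dg_j(R\nu)\,dx\le2^{-j}.
\end{equation}

Let $g=\sum_jg_j$. The sum is locally finite, so $g$ is a finite convex
function vanishing on $(-\infty,0]$. By (\ref{eq4.3}),
$g(R\nu)\in L^1(D)$. Hence $\nu$ is good for $g$, and $\nu\le\mu^*$.

Assume that (b) holds for this $g$, and let $n$ run over a subsequence
of $\{n_j\}$ as in Lemma \ref{lm2.5}. By Lemma \ref{lm4.3},
$\|\tau\|=\|\mu-\mu^*\|\le\|\mu-\nu\|$. By (\ref{eq2.4}) and dominated
convergence, for large $M$,
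\begin{equation}\label{eq4.4}
\lim_n\int_D(g(u_n)-M)^+\,dx=\|\tau\|+\int_D(g(u)-M)^+\,dx
<\|\mu-\nu\|+\frac\varepsilon2.
\end{equation}
Put $\tilde u_n=S(\mathbf 1_F\mu_n)$, so that
$0\le\tilde u_n\le u_n$. By Proposition \ref{pr2.4}(iv) and (G1), we
may take $M$ so large that $g(\tilde u_n)\le M$ outside $F'$ for all
$n$. By (\ref{eq4.4}), $\gamma_n=(g(\tilde u_n)-M)^+$ then belongs to
$\CC$ for large $n$. By (\ref{eq2.3}),
\[
R\sigma_{n,\gamma_n}
=\theta\big(\tilde u_n+R(g(\tilde u_n)\wedge M)\big)
\le\max\{\tilde u_n,C''\},
\]
where $C''$ does not depend on $n$. Thus (\ref{eq4.3}) gives
$2^j\le\|\mu_{n_j}\|+g(C'')|D|$ for infinitely many $j$, a
contradiction.
\end{proof}

We now pass to signed measures.

\begin{theorem}\label{th4.5}
Assume {\rm(G1)--(G3)}. Let $\mu\in\MM_b$, and let
$\mu_n^1,\mu_n^2\in\MM_{0,b}$ be positive measures with
$\mu_n^1\dP\mu^+$ and $\mu_n^2\dP\mu^-$. Put $u_n=S(\mu_n^1-\mu_n^2)$
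and $u^*=S(\mu^*)$. Then
\[
u_n\to u^*\ \mbox{ in }L^1(D),\qquad
g(u_n)\to g(u^*)+\mu-\mu^*\ \mbox{ narrowly}.
\]
If $\mu$ is good, then $g(u_n)\to g(u^*)$ in $L^1(D)$.
\end{theorem}
\begin{proof}
Put $v_n=S(\mu_n^1)$ and $w_n=S(-\mu_n^2)$, so that
$w_n\le u_n\le v_n$. Consider a subsequence along which Lemma
\ref{lm2.5} applies to $v_n,u_n,w_n$, with defects
$\tau_1,\tau,-\tau_2$, respectively. By Theorem \ref{th4.4} and Lemma
\ref{lm4.3}, used for $g$ and $\check g$,
\[
\tau_1=\mu^+-(\mu^+)^*,\qquad\tau_2=\mu^-+(-\mu^-)^*.
\]
Fatou's lemma, applied to $g(v_n)-g(u_n)\ge0$ and
$g(u_n)-g(w_n)\ge0$, gives $-\tau_2\le\tau\le\tau_1$.

Let $\lambda=\mu-\tau$, and let $H$ be a Borel set such that
$\mu^+=\mathbf 1_H\mu$. Since $\tau_1$ is concentrated on $H$ and
$\tau_2$ on $D\setminus H$,
\[
(\mu^+)^*\le\mathbf 1_H\lambda\le\mu^+,\qquad
-\mu^-\le\mathbf 1_{D\setminus H}\lambda\le(-\mu^-)^*.
\]
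In particular, $\mathbf 1_H\lambda=\lambda^+$. As $\lambda$ is good, so
is $\lambda^+$, by Corollary \ref{cor3.3}(i). Hence
$\lambda^+=(\mu^+)^*$. In the same way $-\lambda^-=(-\mu^-)^*$. Thus
$\lambda=\mu^*$, which proves the first two assertions.

If $\mu$ is good, then $\tau_1=\tau_2=0$. By (\ref{eq2.4}) and
Scheff\'e's lemma, $g(v_n)$ and $g(w_n)$ converge in $L^1(D)$ along the
subsequence. So $\{g(u_n)\}$ is uniformly integrable along it, and the
last assertion follows from Vitali's theorem.
\end{proof}

\section{Stability: Mollified data}\label{sec5}

By an approximate identity we mean any sequence of nonnegative
functions $\rho_n$ on $\BR^d$ such that $\int\rho_n\,dx=1$ and
$\int_{\{|x|>\delta\}}\rho_n\,dx\to0$ for each $\delta>0$. No symmetry
or scaling is required. In equations, $\rho_n*\mu$ stands for the
restriction of the convolution to $D$.

The next proof combines a commutation argument, similar to that of
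\cite[Section 7]{K17}, with Jensen's inequality as used in \cite{BMP}.
Here Jensen's inequality is applied to the functions $(t-s)^+$, so $g$
plays no role.

\begin{proposition}\label{pr5.1}
Assume {\rm(G1)} and {\rm(G4)}. If $\mu\in\MM_b^+$ and $\{\rho_n\}$ is
an approximate identity, then $\rho_n*\mu\dP\mu$.
\end{proposition}
\begin{proof}
Write $\mu_n=\rho_n*\mu$. If $f$ is bounded and continuous on $D$, then
$\int f(y+z)\rho_n(z)\,dz\to f(y)$ boundedly for $y\in D$. Hence
$\mu_n\to\mu$ narrowly.

Let $\nu\in\MM_c^+$, $\nu\le\mu$ and $\varepsilon>0$. Choose
$\theta\in(0,1)$ with $(1-\theta^2)\|\nu\|<\varepsilon$. Let $F$ be the
support of $\nu$. By (G4) there are $\delta<\dist(F,D^c)$ and $C$ such
that
\[
G(x,y+z)\le\theta^{-1}G(x-z,y)+C,\quad y\in F,\ |z|\le\delta,\
x\ne y+z.
\]
Put $\rho_n'=\mathbf 1_{B(0,\delta)}\rho_n$ and
$\nu_n=\theta^2\rho_n'*\nu$. Then $\nu_n$ is concentrated on $D$ and
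$\beta_n:=\mu_n-\nu_n\ge0$. For large $n$,
\[
\|\beta_n\|\le\|\mu\|-\theta^2\|\rho_n'\|_{L^1}\|\nu\|
\le\|\mu-\nu\|+\varepsilon.
\]
Integrating the inequality for $G$ and using (\ref{eq2.3}), we get
\[
R\nu_n\le\theta\,\rho_n*R\nu+C\|\nu\|\le\max\{\rho_n*R\nu,\,C'\},
\]
where $C'\ge1$ does not depend on $n$. For $s\ge C'$, Jensen's
inequality now gives $(R\nu_n-s)^+\le\rho_n*(R\nu-s)^+$. Hence
$T_{\nu_n}(s)\le T_\nu(s)$, which proves (\ref{eq4.1}).
\end{proof}

\begin{theorem}\label{th5.2}
Assume {\rm(G1)--(G4)}. Let $g$ be continuous and nondecreasing with
$g(0)=0$, let $\mu\in\MM_b$, and let $\{\rho_n\}$ be an approximate
identity. Let $u_n$ and $u^*$ be the solutions of
\[
-Au_n+g(u_n)=\rho_n*\mu,\qquad-Au^*+g(u^*)=\mu^*.
\]
Then $u_n\to u^*$ in $L^1(D)$, and $g(u_n)\to g(u^*)+\mu-\mu^*$
narrowly. If $\mu$ is good, then $u^*$ is the solution of
{\rm(\ref{eq1.1})} and $g(u_n)\to g(u^*)$ in $L^1(D)$.
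\end{theorem}
\begin{proof}
By Proposition \ref{pr5.1}, the measures $\mu_n^1=\rho_n*\mu^+$ and
$\mu_n^2=\rho_n*\mu^-$ satisfy the assumptions of Theorem \ref{th4.5}.
\end{proof}

By Example \ref{ex2.1}, Theorem \ref{th5.2} applies to (\ref{eq1.2}) in
every dimension and on every bounded open set. This answers the
question of Brezis, Marcus and Ponce.

\section{Stability: Bernstein functions of the Laplacian}\label{sec6}

Let $d\ge3$, and let $\phi$ be an unbounded Bernstein function with
$\phi(0+)=0$. In this section $A=-\phi(-\Delta)$ with zero exterior
condition. Thus $X$ is a subordinate Brownian motion killed on leaving
$D$.

Let $V$ be the potential measure of the subordinator with Laplace
exponent $\phi$, and write $V(t)=V([0,t])$. Since $\phi$ is unbounded,
$V(\{0\})=0$. We write $\asymp$ for two-sided bounds up to constants.
By \cite[Proposition III.1]{B},
\begin{equation}\label{eq6.1}
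V(t)\asymp1/\phi(1/t),\quad t>0.
\end{equation}
The Green function of the free process is $K_0(x)=k_0(|x|)$, where
\begin{equation}\label{eq6.2}
k_0(r)=\int_0^\infty(4\pi t)^{-d/2}e^{-r^2/(4t)}\,V(dt).
\end{equation}
By (\ref{eq6.1}) and the concavity of $\phi$, $V(2^it)\le c2^iV(t)$ for
$i\ge0$. Since $d\ge3$, summation over dyadic intervals gives
\begin{equation}\label{eq6.3}
I(r):=\int_{B(0,r)}K_0\,dx
\asymp\int_0^\infty\big(1\wedge(r^2/t)^{d/2}\big)\,V(dt)
\asymp V(r^2)\asymp\frac1{\phi(r^{-2})}.
\end{equation}
In particular, $k_0$ is finite, continuous and decreasing on
$(0,\infty)$. The argument of Example \ref{ex2.1}(i) shows that
(\ref{eq2.2}) holds. With $k(r)=k_0(r\wedge1)$, it also gives (G1),
(G4) and the second inequality in (G2).

Let $j\ge0$ be a smooth function supported in the closed unit ball,
positive in its interior, with $\int j\,dx=1$. Put $j_n(x)=n^dj(nx)$.

\begin{theorem}\label{th6.1}
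\begin{enumerate}
\item[\rm(i)] If $\phi$ satisfies {\rm(\ref{eq1.5})}, then
{\rm(G1)--(G4)} hold, and so does the conclusion of Theorem
\ref{th5.2}.
\item[\rm(ii)] If $\phi$ does not satisfy {\rm(\ref{eq1.5})}, then
there is a continuous nondecreasing $g$, vanishing on $(-\infty,0]$,
with the following property. For every $x_0\in D$ the measure
$\delta_{x_0}$ is good, but $S(j_n*\delta_{x_0})$ does not converge to
$S(\delta_{x_0})$ in $L^1(D)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) Iterating (\ref{eq1.5}) and using (\ref{eq6.1}), we find $L>1$ such
that $V(Lt)\ge2V(t)$ for small $t$. Restricting the integral in
(\ref{eq6.2}) to $(r^2,Lr^2]$ gives $k(r)\ge cr^{-d}V(r^2)$ for small
$r$. By (\ref{eq6.3}) this implies (\ref{eq2.1}). So (G2) holds, and
with it Lemma \ref{lm3.1}, whose proof uses only (\ref{eq2.1}).

By (\ref{eq6.2}), $t\mapsto k_0(\sqrt t)$ is convex and decreasing.
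Since $(1-\delta)^2\ge(1-4\delta)+4\delta\cdot\frac12$, for
$\delta\le1/4$ and $r\le1$ we get
\[
k((1-\delta)r)\le(1-4\delta)k(r)+4\delta k(r/\sqrt2)
\le(1+c\delta)k(r).
\]
Together with (\ref{eq2.2}), this gives (G3).

\smallskip
(ii) We first note that (\ref{eq2.1}) fails. Otherwise, for $r\le1$,
\[
I(r)-I(r/2)\ge cr^dk(r)\ge c'I(r).
\]
Then $I(2^{-i}r)\le(1-c')^iI(r)$ for all $i$, and (\ref{eq6.3}) would
yield (\ref{eq1.5}).

It follows that $k(0+)=\infty$, and that there are $r_i\le4^{-i}$ such
that
\[
I(r_i)\ge4^{id}r_i^ds_i,\qquad\mbox{where } s_i=k(r_i)\to\infty.
\]
Put $n_i=\lfloor2^{-i}/r_i\rfloor$ and $\ell_i=1/n_i$. Then
$2^ir_i\le\ell_i\le2^{i+1}r_i$, and so
\begin{equation}\label{eq6.4}
\ell_i^{-d}I(r_i)\ge2^{(i-1)d}s_i.
\end{equation}
Define
\[
g(t)=\sum_{i\ge1}\ell_i^{-d}\min\{(t-s_i)^+,1\}.
\]
The sum is locally finite, so $g$ is continuous and nondecreasing.

By translation we may assume that $x_0=0$. Since $R\delta_0\le K$ and
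$\{K>s_i\}\subset B(0,r_i)$,
\[
\int_Dg(R\delta_0)\,dx\le\sum_i\ell_i^{-d}|B(0,r_i)|<\infty.
\]
By Proposition \ref{pr2.4}(iii), $\delta_0$ is good. Let
$u=S(\delta_0)$, $w_i=S(j_{n_i})$ and $f_i=g(w_i)$.

Suppose that $w_i\to u$ in $L^1(D)$, and pass to a subsequence as in
Lemma \ref{lm2.5}. Its defect $\tau\ge0$ satisfies $R\tau=0$, so
$\tau=0$. By (\ref{eq2.4}) and Scheff\'e's lemma, $f_i\to g(u)$ in
$L^1(D)$. Hence
\begin{equation}\label{eq6.5}
e_i:=\int_{B(0,\ell_i)}f_i\,dx\to0.
\end{equation}

Put $K_i=\mathbf 1_{B(0,r_i)}K$ and $B_i=B(0,\ell_i/4)$, and let $i$ be
large. There is $c_0>0$ such that $j_{n_i}\ge c_0\ell_i^{-d}$ on
$B(0,\ell_i/2)$. So (\ref{eq2.2}) gives
\[
Rj_{n_i}\ge c_0\ell_i^{-d}I(r_i)-C\quad\mbox{on }B_i,
\]
with $C$ independent of $i$. Since $\|f_i\|_{L^1}\le1$, we also have
\[
Rf_i\le K_i*f_i+s_i,\qquad\int_{B_i}K_i*f_i\,dx\le I(r_i)e_i.
\]
By (\ref{eq6.5}) and Chebyshev's inequality,
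$K_i*f_i\le\frac12c_0\ell_i^{-d}I(r_i)$ on at least half of $B_i$.
Almost everywhere on that set, by (\ref{eq6.4}),
\[
w_i=Rj_{n_i}-Rf_i\ge\tfrac12c_0\ell_i^{-d}I(r_i)-s_i-C\ge s_i+1,
\]
and therefore $f_i\ge\ell_i^{-d}$. Thus
$e_i\ge\frac12|B(0,1/4)|$, which contradicts (\ref{eq6.5}).
\end{proof}

\begin{example}
Condition (\ref{eq1.5}) holds for sums of powers $\lambda^{\alpha/2}$
with $\alpha\in(0,2]$, and for $\phi(\lambda)=\sqrt{\lambda+1}-1$. So
(\ref{eq1.4}) holds for $\Delta+\Delta^{\alpha/2}$ and for the
relativistic operator. It fails for $\phi(\lambda)=\log(1+\lambda)$.
For this operator, mollification of a good measure need not lead to the
solution of (\ref{eq1.1}).
\end{example}

\end{document}
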